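\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Amenable Traces on Unital Full Amalgamated Free Products}
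\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the tracial C*-algebras $(\D,\tau)$ over which amenable traces can always be amalgamated. Among traces that generate injective von Neumann algebras, this happens exactly when $\tau$ is atomic. Among all amenable traces, it happens exactly when $\tau$ is carried by the finite-dimensional direct summands of $\D$. As an application, over every AF algebra with a faithful trace that is not atomic there is a full amalgamated free product of two simple AF algebras which is MF but has no amenable trace. Such a product has no nonzero quasidiagonal quotient, and its Ext semigroup is not a group. We also obtain an amalgamated free product of two locally finite groups without Kirchberg's factorization property.
\end{abstract}

\section{Introduction}

A C*-algebra can be approximated by matrices in two ways. The first asks only for approximately multiplicative maps. In the operator norm it gives the MF algebras of Blackadar and Kirchberg \cite{BK}, and in the trace norm it gives the Connes embeddable traces. The second asks in addition that the maps be completely positive. It gives the quasidiagonal (QD) C*-algebras and the amenable traces \cite{Br2,BO}. The difference between the two is what produces non-invertible extensions: if a separable unital C*-algebra is MF but not QD, then its Ext semigroup is not a group \cite{Br1,HT}. A unital QD algebra always has an amenable trace, so having such a trace is the weakest approximation property of the second kind.

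For amalgamated free products, much is known about approximation of the first kind. Brown, Dykema and Jung \cite{BDJ} showed that Connes embeddability is preserved by amalgamation over any hyperfinite von Neumann algebra. Li and Shen \cite{LS} characterized the MF property of $\A\ast_{\D}\B$ for finite-dimensional and for AF algebras $\D$. They deduced that $\A\ast_{\D}\B$ is MF whenever $\A$, $\B$, $\D$ are AF and $\A$, $\B$ have faithful traces that agree on $\D$. Shulman \cite{Sh} recently extended their characterization to every separable $\D$.

The classical results of the second kind concern a finite-dimensional $\D$. Boca \cite{Bo} showed that unital full free products of QD algebras are QD, and residual finite dimensionality is treated in \cite{EL,ADRL,LS}. The passage in \cite{LS} from finite-dimensional algebras to AF algebras is a limit argument, and it does not preserve complete positivity.

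This paper asks how far approximation of the second kind extends. If $\A$ and $\B$ have amenable traces which agree on $\D$, must $\A\ast_{\D}\B$ have an amenable trace? We find exactly the pairs $(\D,\tau)$ for which the answer is always yes. Call a trace \emph{injective} if its GNS von Neumann algebra is injective, as is the case for every trace on a nuclear C*-algebra. Call it \emph{atomic} if this von Neumann algebra is a direct sum of matrix algebras. Let $\R$ be the hyperfinite II$_1$ factor.\medskip

\textbf{Theorem 4.1 } Let $\D$ be a separable unital C*-algebra with a faithful injective trace $\tau$. The following are equivalent.
\begin{enumerate}
\item $\tau$ is atomic.
\item Whenever $\A\supseteq\D\subseteq\B$ have injective traces $\tau_{\A}$, $\tau_{\B}$ extending $\tau$, there is an amenable trace on $\A\ast_{\D}\B$ extending $\tau_{\A}$ and $\tau_{\B}$.
\item $\R\ast_{\D}\R$ has an amenable trace for every pair of trace-preserving embeddings of $\D$ into $\R$.
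\end{enumerate}
If $\D$ is AF, these are also equivalent to:
\begin{enumerate}
\item[4.] $\A\ast_{\D}\B$ has an amenable trace whenever $\A$ and $\B$ are AF algebras with faithful traces extending $\tau$.
\end{enumerate}

So in the theorem of Li and Shen one cannot replace MF by QD over any AF algebra whose trace is not atomic.\medskip

\textbf{Corollary 4.1 } Let $\D$ be a unital AF algebra with a faithful trace $\tau$ that is not atomic. There are simple AF algebras $\A\supseteq\D\subseteq\B$, each having a unique trace and this trace extending $\tau$, such that $\A\ast_{\D}\B$ is MF and has no amenable trace. It has no nonzero QD quotient, it fails the local lifting property, and $\mathrm{Ext}(\A\ast_{\D}\B)$ is not a group. If $\D$ is the CAR algebra, then $\A$ and $\B$ can be taken to be CAR algebras.\medskip

\textbf{Corollary 4.2 } There is a finitely generated group $G=G_1\ast_HG_2$, with $G_1$, $G_2$ locally finite and $H$ abelian of finite index in both, which does not have Kirchberg's factorization property. The full C*-algebra $C^*(G)$ is MF but not QD.\medskip

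When the traces on $\A$ and $\B$ are only assumed to be amenable, the answer is more restrictive. Call a trace on $\D$ \emph{discrete} if it is a finite or countable convex combination of the traces of matrix algebras that are direct summands of $\D$.\medskip

\textbf{Theorem 5.1 } Let $\D$ be a separable unital C*-algebra with an amenable trace $\tau$. The following are equivalent.
\begin{enumerate}
\item $\tau$ is discrete.
\item Whenever separable C*-algebras $\A\supseteq\D\subseteq\B$ have amenable traces $\tau_{\A}$, $\tau_{\B}$ extending $\tau$, there is an amenable trace on $\A\ast_{\D}\B$ extending $\tau_{\A}$ and $\tau_{\B}$.
\end{enumerate}

These theorems settle the question for amenable traces. For quasidiagonality they give only the negative half. We do not know whether the products in condition 4 of Theorem 4.1 are always QD when $\tau$ is atomic.

Several ideas below come from earlier work. Property (T) was used against completely positive matrix approximations by Wassermann \cite{Wa} and Kirchberg \cite{Ki}, later by Thom \cite{Th}, who found hyperlinear groups without the factorization property, and recently by Ozawa \cite{Oz}. The closest precedent is due to Ioana, Spaas and Wiersma \cite{ISW}. They used relative property (T) to show that $C^*(\mathbb{Z}^2\rtimes SL_2(\mathbb{Z}))$, an amalgamated free product of nuclear algebras, fails the local lifting property. That algebra has many amenable traces. Our Lemma \ref{ping} is the usual proof of relative property (T) over a polynomial ring \cite{Sha,Ka}. Rigid actions were introduced by Popa \cite{Po}, and their description by measures near the diagonal is due to Ioana \cite{Io}. What we add is a way to use a rigid action that exists only in the weak closure of $\D$, and the weak convergence argument of Section 5. These are what allow an arbitrary $\D$.

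The paper is organized as follows. Section 2 recalls amenable traces and collects three general lemmas. Section 3 describes an action on the Cantor set and derives from it an obstruction to the amenability of a trace. Section 4 treats injective traces, first in the atomic case and then in the remaining case. Section 5 treats arbitrary amenable traces.

\section{Definitions and Preliminaries}

\subsection{Traces}

C*-algebras, inclusions and representations are unital unless we say otherwise, and a trace is a tracial state. For a trace $\tau$ we put $\|x\|_{2,\tau}=\tau(x^*x)^{1/2}$, and $\pi_\tau$ is its GNS representation. The normal extension of $\tau$ to $\pi_\tau(\D)''$ is also written $\tau$. If $\tau_{\A}$ is a trace on $\A\supseteq\D$ extending $\tau$, then $\pi_\tau(\D)''$ is identified with the weak closure of the image of $\D$ in $\pi_{\tau_{\A}}(\A)''$.

A trace $\tau$ on $\D$ is atomic if and only if
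\begin{equation}
\tau=\sum_i t_i\,\tr\circ\sigma_i ,\qquad t_i>0, \tag{2.1}\label{atomic}
\end{equation}
where $\sigma_i:\D\to\M_{m_i}(\mathbb{C})$ are finitely or countably many inequivalent irreducible representations and $\tr$ is the normalized trace. It is discrete if, in addition, each $\ker\sigma_i$ is a direct summand of $\D$.

We write $\Tr$ for the usual trace on $\B(\Hs)$, and $HS(\Hs)$ for the Hilbert space of Hilbert--Schmidt operators with its norm $\|\cdot\|_2$.

\subsection{Amenable Traces}

\begin{definition}
Let $\sigma$ be a trace on a C*-algebra $\E$. A \emph{F{\o}lner net} for $\sigma$ is a net of representations $\pi_n:\E\to\B(\Hs_n)$ and nonzero finite rank projections $P_n\in\B(\Hs_n)$ such that, with $\xi_n=P_n/\|P_n\|_2$,
\[
\|\pi_n(x)\xi_n-\xi_n\pi_n(x)\|_2\to0\quad\text{and}\quad \Tr(\pi_n(x)\xi_n^2)\to\sigma(x)\qquad(x\in\E).
\]
The trace $\sigma$ is \emph{amenable} if it has a F{\o}lner net.
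\end{definition}

By Stinespring's theorem this agrees with the definition by completely positive maps. Sequences suffice when $\E$ is separable. Note that
\begin{equation}
\|\pi_n(x)\xi_n\|_2\to\|x\|_{2,\sigma}\qquad(x\in\E). \tag{2.2}\label{l2}
\end{equation}
If the first condition of the definition holds on a generating set of $\E$, then it holds on $\E$, and every weak* cluster point of the states $\Tr(\pi_n(\cdot)\xi_n^2)$ is an amenable trace.

We use the following standard facts; see \cite{Br2} and Chapters 6 and 7 of \cite{BO}. Amenable traces pull back to amenable traces under unital $\ast$-homomorphisms. A faithful normal trace on an injective von Neumann algebra is amenable. A unital QD algebra has an amenable trace. A group $G$ has Kirchberg's \emph{factorization property} if and only if the canonical trace on $C^*(G)$ is amenable.

\subsection{Full Amalgamated Free Products}

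For inclusions $\A\supseteq\D\subseteq\B$, the algebra $\A\ast_{\D}\B$ is the universal C*-algebra generated by copies of $\A$ and $\B$ which agree on $\D$. We need the following result, stated as Theorem 5.4 in the introduction of \cite{LS}.

\begin{theorem}
\label{LS}(Li and Shen) If $\A\supseteq\D\subseteq\B$ are AF algebras, and $\A$ and $\B$ have faithful traces that agree on $\D$, then $\A\ast_{\D}\B$ is MF.
\end{theorem}

The next lemma is a familiar way of building representations of $\A\ast_{\D}\B$; compare \cite{ADRL}.

\begin{lemma}
\label{glue}Let $\pi_{\A}$ and $\pi_{\B}$ be representations of $\A$ and $\B$. Suppose that they have $\D$-invariant subspaces $\mathcal{K}_{\A}$ and $\mathcal{K}_{\B}$ on which the representations of $\D$ are equivalent. Then there are representations $\alpha$ of $\A$ and $\beta$ of $\B$, and a unitary $W$ which intertwines $(\pi_{\A}\oplus\alpha)|_{\D}$ with $(\pi_{\B}\oplus\beta)|_{\D}$ and maps $\mathcal{K}_{\A}$ onto $\mathcal{K}_{\B}$.
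\end{lemma}

\begin{proof}
By extending states, every representation of $\D$ is contained in the restriction of a representation of $\A$, and likewise for $\B$. Put $\alpha_0=\pi_{\A}$ and $\beta_0=\pi_{\B}$. Choose inductively representations $\alpha_{j+1}$ of $\A$ and $\beta_{j+1}$ of $\B$ whose restrictions contain $\beta_j|_{\D}$ and $\alpha_j|_{\D}$ respectively. Let $\alpha=\bigoplus_j\alpha_j^{(\infty)}$ and $\beta=\bigoplus_j\beta_j^{(\infty)}$. Each of $\alpha|_{\D}$ and $\beta|_{\D}$ is contained in the other, so they are equivalent. Since $\alpha$ contains infinitely many copies of $\pi_{\A}$, the complement of $\mathcal{K}_{\A}$ in $(\pi_{\A}\oplus\alpha)|_{\D}$ is equivalent to $\alpha|_{\D}$. The same holds for $\B$, and the lemma follows.
\end{proof}

\subsection{Two Approximation Lemmas}

\begin{lemma}
\label{lusin}Let $\N$ be a von Neumann algebra with a faithful normal trace $\tau$, and let $\D\subseteq\N$ be a weakly dense C*-subalgebra. Given contractions $u_1,u_2,\ldots$ in $\N$, a projection $e\in\N$ and $\delta>0$, there are a projection $p\leq e$ in $\N$ and elements $d_k\in\D$ with
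\[
\tau(e-p)\leq\delta,\qquad\|d_k\|\leq2,\qquad u_kp=d_kp\quad\text{for all }k.
\]
\end{lemma}

\begin{proof}
For one contraction this is the noncommutative Lusin theorem \cite[Theorem II.4.15]{Ta}. Apply it to $u_k$ with $2^{-k}\delta$, and let $p$ be the infimum of the resulting projections.
\end{proof}

\begin{lemma}
\label{afembed}An AF algebra $\A$ with a faithful trace $\tau$ has a trace-preserving embedding into a simple AF algebra with a unique trace. If $\tau_*(K_0(\A))\subseteq\mathbb{Z}[1/2]$, the latter can be taken to be the CAR algebra.
\end{lemma}

\begin{proof}
Let $L=\tau_*(K_0(\A))+\mathbb{Z}[1/2]\subseteq\mathbb{R}$. With the order of $\mathbb{R}$ and the order unit $1$, it is the dimension group of a simple AF algebra with a unique trace. By Elliott's theory, $\tau_*:K_0(\A)\to L$ is induced by a unital $\ast$-homomorphism. This map preserves the traces of projections, so it is trace-preserving. It is injective because $\tau$ is faithful.
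\end{proof}

\section{Basic Properties of a Rigid Action}

Let $\mathbb{F}_2$ be the field with two elements, and let $S$ be the shift on $\mathbb{F}_2^{\mathbb{N}}$, so that $(Sx)_n=x_{n+1}$ for $n\geq1$. Fix a sequence $\theta\in\mathbb{F}_2^{\mathbb{N}}$ which is not eventually periodic. It satisfies no linear recurrence, so $f(S)\theta\neq0$ for every nonzero $f\in\mathbb{F}_2[t]$. On the compact group $X=\mathbb{F}_2^{\mathbb{N}}\times\mathbb{F}_2^{\mathbb{N}}$ consider the five involutions
\[
a_j(x,y)=(x+S^jy,\,y),\qquad b_j(x,y)=(x,\,y+S^jx)\qquad(j=0,1),
\]
\[
c(x,y)=(x+\theta,\,y).
\]
The groups $\Lambda_1=\langle a_0,a_1,c\rangle$ and $\Lambda_2=\langle b_0,b_1\rangle$ are abelian, of orders $8$ and $4$, and preserve the Haar measure. We identify the dual group of $X$ with $K=\mathbb{F}_2[t]\times\mathbb{F}_2[t]$ by
\[
\chi_{(f,h)}(x,y)=(-1)^{(f(S)x+h(S)y)_1}.
\]
Let $O=\{(x,y):x_1=y_1=0\}$. A measure $\nu$ is \emph{$\varepsilon$-invariant} under a homeomorphism $g$ if $|\nu(gZ)-\nu(Z)|\leq\varepsilon$ for all Borel sets $Z$.

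\begin{lemma}
\label{ping}Let $\nu$ be a probability measure on $X$ which is $\varepsilon$-invariant under $a_0,a_1,b_0,b_1$ and satisfies $\nu(X\setminus O)\leq\varepsilon$. Then $\nu(X\setminus\{0\})\leq8\varepsilon$.
\end{lemma}

\begin{proof}
Let $v(x)=\min\{n:x_n=1\}$, with $v(0)=\infty$. Divide $X\setminus\{0\}$ into sets $X_<$, $X_=$, $X_>$ according as $v(x)<v(y)$, $v(x)=v(y)$ or $v(x)>v(y)$. If $(x,y)\in O\cap(X_>\cup X_=)$, then $v(x+Sy)=v(y)-1$, so $a_1(x,y)\in X_<$. Hence
\[
\nu(X_>)+\nu(X_=)\leq\nu(X_<)+2\varepsilon .
\]
Using $b_1$ we get the same inequality with $X_<$ and $X_>$ interchanged. Adding the two gives $\nu(X_=)\leq2\varepsilon$. Since $a_0X_>\subseteq X_=$ and $b_0X_<\subseteq X_=$, both $\nu(X_>)$ and $\nu(X_<)$ are at most $3\varepsilon$.
\end{proof}

\begin{lemma}
\label{noatoms}No purely atomic probability measure on $X$ is $10^{-3}$-invariant under all of $a_0,a_1,b_0,b_1,c$.
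\end{lemma}

\begin{proof}
Suppose $\mu$ is such a measure, and define a unit vector $\zeta\in\ell^2(X)$ by $\zeta(w)=\mu(\{w\})^{1/2}$. The five maps act on $\ell^2(X)$ by permuting the basis. Since $|\sqrt r-\sqrt s|^2\leq|r-s|$, each moves $\zeta$ by at most $\delta=(2\cdot10^{-3})^{1/2}<1/20$.

For $(f,h)\in K$, let $V(f,h)$ be the translation of $\ell^2(X)$ by $(f(S)\theta,h(S)\theta)$. This is a unitary representation of $K$. It has no nonzero invariant vector, since the infinite group $K$ acts freely on $X$. Let $m$ be the spectral measure of $V$ at $\zeta$. It is a probability measure on $\widehat K=X$, and $m(\{0\})=0$.

We have
\[
a_jV(f,h)a_j=V(f+t^jh,h),\qquad\chi_{(f+t^jh,h)}=\chi_{(f,h)}\circ b_j .
\]
So the spectral measure at $a_j\zeta$ is the image of $m$ under $b_j$, and $m$ is $2\delta$-invariant under $b_j$. By symmetry it is $2\delta$-invariant under $a_j$. Moreover $V(1,0)=c$ and $V(0,1)=a_0b_0cb_0a_0$, so
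\[
m(X\setminus O)\leq\tfrac14\|V(1,0)\zeta-\zeta\|^2+\tfrac14\|V(0,1)\zeta-\zeta\|^2\leq\tfrac{26}{4}\delta^2\leq2\delta .
\]
Lemma \ref{ping} gives $1=m(X\setminus\{0\})\leq16\delta<1$, a contradiction.
\end{proof}

The next proposition is the obstruction used in Section 4. It involves two different copies of $C(X)$, one normalized by $\Lambda_1$ and the other by $\Lambda_2$. They are tied together only through the elements $d_k$. Put $\eta=10^{-10}$.

\begin{proposition}
\label{obstruction}Let $\sigma$ be a trace on a C*-algebra $\E$. For $i=1,2$, suppose we are given projections $p_i\leq e_i$ in $\E$, a unital $\ast$-homomorphism $\iota_i:C(X)\to e_i\E e_i$, and unitaries $w_{i,g}\in e_i\E e_i$ with
\[
w_{i,g}\,\iota_i(f)\,w_{i,g}^*=\iota_i(f\circ g)\qquad(g\in\Lambda_i,\ f\in C(X)).
\]
Assume that
\begin{enumerate}
\item[(a)] $\sigma(e_1)=\sigma(e_2)=r>0$, and $\sigma(e_i-p_i)\leq\eta r$ for $i=1,2$;
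\item[(b)] $\|p_1-p_2\|_{2,\sigma}=0$;
\item[(c)] for each $k\in K$ there is $d_k\in\E$ with $\|d_k\|\leq2$ and $\iota_i(\chi_k)p_i=d_kp_i$ for $i=1,2$.
\end{enumerate}
Then $\sigma$ is not amenable.
\end{proposition}

\begin{proof}
Suppose $(\pi_n,P_n)$ is a F{\o}lner net for $\sigma$. We omit $\pi_n$ and the index $n$ from the notation, and $o(1)$ denotes a quantity tending to $0$ along the net. For $i=1,2$, define a possibly degenerate representation $U_i$ of $C(X\times X)$ on $HS(\Hs)$ by
\[
U_i(f\otimes f')\zeta=\iota_i(f)\,\zeta\,\iota_i(f').
\]
Let $E_i$ be its spectral measure, and put $\nu_i(Z)=r^{-1}\|E_i(Z)\xi\|_2^2$ for Borel sets $Z\subseteq X\times X$. The total mass of $\nu_i$ is $r^{-1}\|e_i\xi e_i\|_2^2=1+o(1)$.

\emph{Step 1: $\nu_1$ and $\nu_2$ are close on all Borel sets.} By (c), for every $k\in K$,
\[
\|\iota_1(\chi_k)\xi-\iota_2(\chi_k)\xi\|_2\leq\|(e_1-p_1)\xi\|_2+\|(e_2-p_2)\xi\|_2+2\|(p_1-p_2)\xi\|_2 .
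\]
The right side does not depend on $k$. By (\ref{l2}), (a) and (b), it is at most $2\sqrt{\eta r}+o(1)$. Taking adjoints gives the same bound for multiplication on the right. Therefore
\begin{equation}
\kappa:=\sup_\chi\|U_1(\chi)\xi-U_2(\chi)\xi\|_2\leq4\sqrt{\eta r}+o(1), \tag{3.1}\label{kappa}
\end{equation}
where $\chi$ runs over the group of characters of $X\times X$. All these characters satisfy $\chi^2=1$.

Let $T$ be the average of the contractions $U_2(\chi)U_1(\chi)$ with respect to an invariant mean on this abelian group, taken in the weak operator topology. Then $\|T\|\leq1$ and $TU_1(\chi)=U_2(\chi)T$ for all $\chi$. Hence $TE_1(Z)=E_2(Z)T$ for all Borel sets $Z$. Since $U_2(\chi)^2\xi=e_2\xi e_2$, we have $\|T\xi-e_2\xi e_2\|_2\leq\kappa$. Thus
\[
\|E_2(Z)\xi\|_2=\|E_2(Z)(e_2\xi e_2)\|_2\leq\|TE_1(Z)\xi\|_2+\kappa\leq\|E_1(Z)\xi\|_2+\kappa .
\]
By symmetry and (\ref{kappa}),
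\begin{equation}
\sup_Z|\nu_1(Z)-\nu_2(Z)|\leq8\sqrt\eta+o(1). \tag{3.2}\label{tv}
\end{equation}

\emph{Step 2: most of the mass lies on the diagonal.} For $g\in\Lambda_i$, conjugation by $w_{i,g}$ is a unitary on $e_iHS(\Hs)e_i$. It carries $E_i(Z)$ to $E_i((g\times g)Z)$ and moves $e_i\xi e_i$ by $o(1)$. So $\nu_i$ is $o(1)$-invariant under $g\times g$. Also, for each fixed $k\in K$,
\[
4r\,\nu_1\{(w,w'):\chi_k(w+w')=-1\}=\|\iota_1(\chi_k)\xi\iota_1(\chi_k)-e_1\xi e_1\|_2^2=o(1).
\]
Let $\nu$ be $\nu_1$ normalized to have mass $1$, and let $\varepsilon=2\cdot10^{-4}>16\sqrt\eta$. By (\ref{tv}) and the last display for $k=(1,0)$ and $k=(0,1)$, we may fix an index for which
\begin{itemize}
\item $\nu$ is $\varepsilon$-invariant under $g\times g$ for all $g\in\Lambda_1\cup\Lambda_2$, and
\item $\nu\{(w,w'):w+w'\notin O\}\leq\varepsilon$.
\end{itemize}
The maps $a_j$ and $b_j$ are additive. So the image of $\nu$ under $(w,w')\mapsto w+w'$ satisfies the hypotheses of Lemma \ref{ping}. Hence the diagonal $\Delta\subseteq X\times X$ has $\nu(\Delta)\geq1-8\varepsilon$.

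\emph{Step 3: the mass on the diagonal is atomic.} Let $\mu$ be the normalized restriction of $\nu$ to $\Delta$, viewed as a probability measure on $X$. Since $\varepsilon/(1-8\varepsilon)<10^{-3}$, it is $10^{-3}$-invariant under $a_0,a_1,b_0,b_1,c$.

Put $\zeta=E_1(\Delta)\xi$. The function $f\otimes1-1\otimes f$ vanishes on $\Delta$, so $\zeta$ commutes with $\iota_1(C(X))$. Moreover
\[
\int f\,d\mu=\Tr(\iota_1(f)\zeta\zeta^*)/\Tr(\zeta\zeta^*)\qquad(f\in C(X)).
\]
The eigenspaces of $\zeta\zeta^*$ for nonzero eigenvalues are finite-dimensional and invariant under $\iota_1(C(X))$. Therefore $\mu$ is purely atomic. This contradicts Lemma \ref{noatoms}.
\end{proof}

We also need the action to extend to the CAR algebra.

\begin{example}
\label{car}\upshape Let $X_0\subseteq X$ be the subgroup of finitely supported elements, acting on $X$ by translation. Then
\[
\U=C(X)\rtimes X_0\cong\bigotimes_{n=1}^\infty\M_4(\mathbb{C})
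\]
is the CAR algebra, and $C(X)$ is its diagonal. Each $\chi_k$ is a tensor product of finitely many diagonal unitaries. The group $\Lambda_i$ normalizes the translations by $X_0$, so its action on $C(X)$ extends to $\U$. It extends further to the tracial weak closure $\R$ of $\U$.

Let $H=\{\pm\chi_k:k\in K\}$. This subgroup of the unitary group of $C(X)$ is invariant under $X_0$, $\Lambda_1$ and $\Lambda_2$. The group $H\rtimes(X_0\rtimes\Lambda_i)$ is a locally finite $2$-group. The algebra $\U\rtimes\Lambda_i$ is the direct summand of its group C*-algebra on which the central element $-1\in H$ acts as the scalar $-1$. Hence $\U\rtimes\Lambda_i$ is AF. Its canonical trace is faithful and takes dyadic rational values on $K_0$.
\end{example}

\section{Full Amalgamated Free Products with Injective Traces}

\subsection{$\tau$ Is Atomic}

The positive parts of Theorems \ref{main} and \ref{general} have the same proof, so we give it once.

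\begin{lemma}
\label{exact}Let $\tau$ be an atomic trace on $\D$, written as in (\ref{atomic}), and let $\tau_{\A}$ be a trace on $\A\supseteq\D$ extending it. Assume either that $\tau_{\A}$ is injective, or that $\tau_{\A}$ is amenable and $\tau$ is discrete. Then $\tau_{\A}$ has a F{\o}lner net $(\pi_n,Q_n)$ such that $Q_n$ commutes with $\pi_n(\D)$, the representation of $\D$ on the range of $Q_n$ is a finite sum $\bigoplus_i\sigma_i^{\oplus r_{i,n}}$, and
\[
\sum_i\left|\frac{m_ir_{i,n}}{\Tr Q_n}-t_i\right|\to0 .
\]
\end{lemma}

\begin{proof}
Let $\widetilde{\A}=\pi_{\tau_{\A}}(\A)''$ in the first case and $\widetilde{\A}=\A$ in the second. In both cases the trace on $\widetilde{\A}$ is amenable. There are orthogonal projections $z_i\in\widetilde{\A}$ of trace $t_i$ which commute with the image of $\D$, and for which $d\mapsto dz_i$ factors through $\sigma_i$. Let $(\pi_n,P_n)$ be a F{\o}lner net for the trace on $\widetilde{\A}$.

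Given $0<\delta<1$, choose $z=z_1+\cdots+z_l$ of trace greater than $1-\delta$. The algebra $\mathcal{L}=\D z+\mathbb{C}(1-z)$ is finite-dimensional. Let $h_n$ be the average of $\pi_n(u)P_n\pi_n(u)^*$ over its unitary group, and let $P_n'$ be the spectral projection of $h_n$ for $[1/2,1]$. Then $P_n'$ has finite rank and commutes with $\pi_n(\mathcal{L})$. It is a nearest projection to $h_n$ in $\|\cdot\|_2$, so
\[
\|P_n'-P_n\|_2\leq2\|h_n-P_n\|_2=o(\|P_n\|_2).
\]
Put $Q_n=P_n'\pi_n(z)$. For $d\in\D$ we have $\pi_n(d)Q_n=\pi_n(dz)P_n'=Q_n\pi_n(d)$. Moreover
\[
\limsup_n\frac{\|Q_n-P_n\|_2}{\|P_n\|_2}\leq\sqrt\delta,\qquad\frac{\Tr(\pi_n(z_i)Q_n)}{\Tr P_n}\to t_i\quad(i\leq l).
\]
Letting $\delta\to0$ and regarding each $\pi_n$ as a representation of $\A$, we obtain the required net.
\end{proof}

\begin{proposition}
\label{positive}Let $\tau$ be an atomic trace on $\D$, and let $\tau_{\A}$, $\tau_{\B}$ be traces on $\A\supseteq\D\subseteq\B$ extending it. Assume either that both are injective, or that both are amenable and $\tau$ is discrete. Then there is an amenable trace on $\A\ast_{\D}\B$ extending $\tau_{\A}$ and $\tau_{\B}$.
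\end{proposition}

\begin{proof}
Take F{\o}lner nets $(\pi_n^{\A},Q_n^{\A})$ and $(\pi_n^{\B},Q_n^{\B})$ as in Lemma \ref{exact}, indexed by the same directed set. After taking multiples, $Q_n^{\A}$ and $Q_n^{\B}$ have the same rank. In each of the two ranges keep, for every $i$, only as many copies of $\sigma_i$ as occur in both. This removes a proportion $o(1)$ of the rank. So we still have F{\o}lner nets, and now the representations of $\D$ on the two ranges are equivalent.

Apply Lemma \ref{glue} to these ranges. The representations $\pi_n^{\A}\oplus\alpha_n$ and $W_n^*(\pi_n^{\B}\oplus\beta_n)W_n$ agree on $\D$, so they define a representation $\pi_n$ of $\A\ast_{\D}\B$. Let
\[
Q_n=Q_n^{\A}\oplus0=W_n^*(Q_n^{\B}\oplus0)W_n .
\]
Then $\|[\pi_n(x),Q_n]\|_2=o(\|Q_n\|_2)$ for $x\in\A\cup\B$. The states $\Tr(\pi_n(\cdot)Q_n)/\Tr Q_n$ converge to $\tau_{\A}$ on $\A$ and to $\tau_{\B}$ on $\B$. Any cluster point of them is the required trace.
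\end{proof}

\subsection{$\tau$ Is Not Atomic}

In this subsection $\D$ is separable and $\tau$ is a faithful injective trace which is not atomic. We regard $\D$ as a subalgebra of $\N=\pi_\tau(\D)''$. By the structure theory of type I algebras and Connes' theorem \cite{Co}, there is a nonzero central projection $z\in\N$ for which one of the following holds.
\begin{enumerate}
\item[(I)] $\N z\cong\M_m(\mathbb{C})\otimes L^\infty(X)$, with $\tau$ a multiple of the product of $\tr$ and the Haar integral.
\item[(II)] $\N z\cong\R\,\overline{\otimes}\,\mathcal{Z}$ for an abelian von Neumann algebra $\mathcal{Z}$.
\end{enumerate}

\begin{lemma}
\label{transfer}Let $\D\subseteq\C\subseteq\N$ be an intermediate C*-algebra. Let $p\leq e$ be nonzero projections in $\C$ with $\tau(e-p)\leq\eta\tau(e)$, and let $\iota:C(X)\to e\C e$ be a unital $\ast$-homomorphism. Suppose that for each $k\in K$ there is $d_k\in\D$ with $\|d_k\|\leq2$ and $\iota(\chi_k)p=d_kp$.

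For $i=1,2$, let $\A_i\supseteq\C$ be a C*-algebra with a unique trace, and suppose that this trace extends $\tau|_{\C}$. If the action of each $g\in\Lambda_i$ on $\iota(C(X))$ is implemented by a unitary of $e\A_ie$, then $\A_1\ast_{\D}\A_2$ has no amenable trace.
\end{lemma}

\begin{proof}
Let $\sigma$ be a trace on $\A_1\ast_{\D}\A_2$. It restricts to $\tau$ on both copies of $\C$. Let $p_i$, $e_i$, $\iota_i$ be the copies of $p$, $e$, $\iota$ in $\A_i$. Conditions (a) and (c) of Proposition \ref{obstruction} hold, the latter because the $d_k$ lie in $\D$. For every $d\in\D$,
\[
\|p_1-p_2\|_{2,\sigma}\leq\|p_1-d\|_{2,\sigma}+\|d-p_2\|_{2,\sigma}=2\|p-d\|_{2,\tau}.
\]
Since $\D$ is $\|\cdot\|_{2,\tau}$-dense in $\N$, condition (b) holds as well. So $\sigma$ is not amenable.
\end{proof}

\begin{proposition}
\label{negR}There are two trace-preserving embeddings of $\D$ into $\R$ for which $\R\ast_{\D}\R$ has no amenable trace.
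\end{proposition}

\begin{proof}
Let $\Lambda_i$ act on the tensor factor $L^\infty(X)$ in case (I), and on the tensor factor $\R$ as in Example \ref{car} in case (II). Let it act trivially on the other tensor factor and on $\N(1-z)$. These actions preserve $\tau$, and there is a unital embedding $\iota:C(X)\to\N z$ which is equivariant for both.

Put $e=z$ and $\C=\N$. Lemma \ref{lusin}, applied to the countable family $\iota(\chi_k)$ with $\delta=\eta\tau(e)$, gives $p$ and the $d_k$. The von Neumann algebra $\N\rtimes\Lambda_i$ is injective and has separable predual. So it has an embedding into $\A_i=\R$ which preserves its canonical trace. The canonical unitaries of the crossed product commute with $e$. Multiplying them by $e$, we see that Lemma \ref{transfer} applies.
\end{proof}

To keep $\A_1$ and $\A_2$ approximately finite-dimensional in case (II), we must choose the copy of $C(X)$ more carefully.

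\begin{lemma}
\label{corner}Suppose that $\D$ is AF and that (II) holds. There are an AF algebra $\D\subseteq\C\subseteq\N$ and a nonzero projection $p\in\C$ such that $p\C p=\U\otimes\C_\infty$ with $\C_\infty$ an AF algebra, and such that each $\chi_k\otimes1$ equals $d_kp$ for a contraction $d_k\in\D$.
\end{lemma}

\begin{proof}
Let $\D_1\subseteq\D_2\subseteq\cdots$ be finite-dimensional subalgebras with dense union. We claim that, for every $m$ and $\delta>0$, there are $m'>m$ and a copy of $\M_4(\mathbb{C})$ in $\D_m'\cap\D_{m'}$ whose unit $q$ satisfies $\tau(z(1-q))<\delta$.

Fix an integer $L>\max(4,6/\delta)$. Let $s_{m'}$ be the unit of the sum of those matrix summands of $\D_m'\cap\D_{m'}$ that have size less than $L$. These projections decrease as $m'$ increases. Averaging over the unitary group of $\D_m$ shows that $\bigcup_{m'}(\D_m'\cap\D_{m'})$ is weakly dense in $\D_m'\cap\N$. So $s=\inf_{m'}s_{m'}$ is central in $\D_m'\cap\N$, and $s(\D_m'\cap\N)$ satisfies the standard polynomial identity of $\M_L(\mathbb{C})$. It is therefore of type I. On the other hand, $z(\D_m'\cap\N)$ is isomorphic to a finite direct sum of corners of $\N z$, so it is of type II$_1$. Hence $zs=0$, and $\tau(zs_{m'})<\delta/2$ for large $m'$. Embed $\M_4(\mathbb{C})$ with multiplicity $\lfloor l/4\rfloor$ into each summand of size $l\geq L$. Its unit $q$ satisfies $\tau(z(1-q))<\delta/2+3/L<\delta$. This proves the claim.

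Choose $m_0<m_1<\cdots$ and copies $\mathcal{Q}_n\subseteq\D_{m_{n-1}}'\cap\D_{m_n}$ of $\M_4(\mathbb{C})$, with units $q_n$, such that
\[
\sum_{n\geq1}\tau(z(1-q_n))<\tau(z).
\]
The algebras $\mathcal{Q}_n$ commute with each other. Define projections in $\N$ by
\[
p_j=z\prod_{n>j}q_n\quad(j\geq0),\qquad p=p_0\neq0 .
\]
Since $p_j$ commutes with $\D_{m_j}$, the algebra $\mathcal{F}_j=C^*(\D_{m_j},p_j)$ is finite-dimensional. Since $p_j=q_{j+1}p_{j+1}$, we have $\mathcal{F}_j\subseteq\mathcal{F}_{j+1}$. Let $\C$ be the closure of their union.

The projection $p$ commutes with every $\mathcal{Q}_n$. The algebras $p\mathcal{Q}_n$ are commuting unital copies of $\M_4(\mathbb{C})$ in $p\C p$, so they generate a copy of $\U$. The algebra $p\mathcal{F}_jp=p\D_{m_j}p$ contains $p\mathcal{Q}_n$ for $n\leq j$ and commutes with $p\mathcal{Q}_n$ for $n>j$. Hence
\[
p\mathcal{F}_jp=p\mathcal{Q}_1\otimes\cdots\otimes p\mathcal{Q}_j\otimes\C_j,\qquad\text{where }\C_j=\U'\cap p\mathcal{F}_jp .
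\]
The $\C_j$ increase, and $p\C p=\U\otimes\C_\infty$ for the closure $\C_\infty$ of their union. Finally, $\chi_k\otimes1$ is $p$ times a product of finitely many contractions from the algebras $\mathcal{Q}_n\subseteq\D$.
\end{proof}

\begin{proposition}
\label{negAF}If $\D$ is AF, there are simple AF algebras $\A_1\supseteq\D\subseteq\A_2$, each having a unique trace and this trace extending $\tau$, such that $\A_1\ast_{\D}\A_2$ has no amenable trace.
\end{proposition}

\begin{proof}
We find $\C$, $e$, $p$, $\iota$, $d_k$ as in Lemma \ref{transfer}, together with AF algebras $\B_i\supseteq\C$ which contain the required unitaries and have faithful traces extending $\tau|_{\C}$. Lemma \ref{afembed} then embeds $\B_i$ into a suitable $\A_i$, and Lemma \ref{transfer} finishes the proof.

In case (I), take the actions and $e$, $p$, $\iota$, $d_k$ from the proof of Proposition \ref{negR}. Choose a C*-subalgebra $\mathcal{Y}\subseteq L^\infty(X)$ which is generated by countably many projections, is invariant under $\Lambda_1$ and $\Lambda_2$, and contains $C(X)$ and the matrix entries of $p$ and of all elements of $\D z$. Put
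\[
\C=(\M_m(\mathbb{C})\otimes\mathcal{Y})\oplus\D(1-z),\qquad\B_i=\C\rtimes\Lambda_i .
\]
Since $\Lambda_i$ is finite, $\C$ is the closure of an increasing union of $\Lambda_i$-invariant finite-dimensional subalgebras. So $\B_i$ is AF, and its canonical trace is faithful.

In case (II), take $\C$, $p$, $d_k$ from Lemma \ref{corner}, with $e=p$ and $\iota(f)=f\otimes1$. Let $\Lambda_i$ act on the first factor of $p\C p=\U\otimes\C_\infty$. Since $\U$ has a unique trace, this action preserves $\tau$. It therefore extends to $p\N p$. Let $\mathcal{P}_i=p\N p\rtimes\Lambda_i$, with its canonical faithful tracial functional of mass $\tau(p)$.

We now enlarge the corner $p\N p$ of $\N$ to $\mathcal{P}_i$. Let $s$ be the central support of $p$ in $\N$, and let $\M_i$ be the commutant of the right action of $\mathcal{P}_i$ on
\[
L^2(\N)p\otimes_{p\N p}L^2(\mathcal{P}_i).
\]
Then $\M_i$ contains $\N s$, and $p\M_ip=\mathcal{P}_i$. The tracial functional on $\mathcal{P}_i$ extends to a faithful normal semifinite tracial weight on $\M_i$. This weight agrees with $\tau$ on $p\N p$, and hence on $\N s$. In particular it is finite. So $\M_i\oplus\N(1-s)$ contains $\N$ and has a faithful trace extending $\tau$.

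Let $\B_i$ be the C*-subalgebra generated by $\C$ and the canonical unitaries $w_g\in\mathcal{P}_i$. Since $w_g=pw_gp$,
\[
p\B_ip=p\C p\rtimes\Lambda_i=(\U\rtimes\Lambda_i)\otimes\C_\infty ,
\]
which is AF by Example \ref{car}. The ideal $\mathcal{J}$ of $\B_i$ generated by $p$ is stably isomorphic to this corner, so it is AF. It contains the $w_g$, so $\B_i/\mathcal{J}$ is a quotient of $\C$. An extension of an AF algebra by an AF algebra is AF \cite{LB}. Hence $\B_i$ is AF.
\end{proof}

We can now assemble the first main result.

\begin{theorem}
\label{main}Let $\D$ be a separable unital C*-algebra with a faithful injective trace $\tau$. The following are equivalent.
\begin{enumerate}
\item $\tau$ is atomic.
\item Whenever $\A\supseteq\D\subseteq\B$ have injective traces $\tau_{\A}$, $\tau_{\B}$ extending $\tau$, there is an amenable trace on $\A\ast_{\D}\B$ extending $\tau_{\A}$ and $\tau_{\B}$.
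\item $\R\ast_{\D}\R$ has an amenable trace for every pair of trace-preserving embeddings of $\D$ into $\R$.
\end{enumerate}
If $\D$ is AF, these are also equivalent to:
\begin{enumerate}
\item[4.] $\A\ast_{\D}\B$ has an amenable trace whenever $\A$ and $\B$ are AF algebras with faithful traces extending $\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{positive} shows that 1 implies 2, and 2 implies 3 and 4. If 1 fails, then 3 fails by Proposition \ref{negR}, and 4 fails by Proposition \ref{negAF}.
\end{proof}

\begin{corollary}
Let $\D$ be a unital AF algebra with a faithful trace $\tau$ that is not atomic. There are simple AF algebras $\A\supseteq\D\subseteq\B$, each having a unique trace and this trace extending $\tau$, such that $\A\ast_{\D}\B$ is MF and has no amenable trace. It has no nonzero QD quotient, it fails the local lifting property, and $\mathrm{Ext}(\A\ast_{\D}\B)$ is not a group. If $\D$ is the CAR algebra, then $\A$ and $\B$ can be taken to be CAR algebras.
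\end{corollary}

\begin{proof}
Take the algebras from Proposition \ref{negAF}. Their amalgamated free product is MF by Theorem \ref{LS}. A nonzero QD quotient would give it an amenable trace. A separable unital MF algebra which is not QD fails the local lifting property, and its Ext semigroup is not a group \cite{Br1,HT}.

If $\D=\U$, embed $\U\rtimes\Lambda_i$ into the CAR algebra by Example \ref{car} and Lemma \ref{afembed}. Then apply Lemma \ref{transfer} with $\C=\D$, $e=p=1$ and $d_k=\chi_k$.
\end{proof}

\begin{corollary}
There is a finitely generated group $G=G_1\ast_HG_2$, with $G_1$, $G_2$ locally finite and $H$ abelian of finite index in both, which does not have Kirchberg's factorization property. The full C*-algebra $C^*(G)$ is MF but not QD.
\end{corollary}

\begin{proof}
Let $H=\{\pm\chi_k:k\in K\}$ and $G_i=H\rtimes\Lambda_i$, so that $G=H\rtimes(\Lambda_1\ast\Lambda_2)$. A subgroup of $K$ which contains $(1,0)$ and is invariant under the maps $(f,h)\mapsto(f+t^jh,h)$ and $(f,h)\mapsto(f,h+t^jf)$, $j=0,1$, contains every $(t^n,0)$ and $(0,t^n)$. So $G$ is generated by $\Lambda_1$, $\Lambda_2$, $\chi_{(1,0)}$ and the element $-1\in H$. The algebra $C^*(G)=C^*(G_1)\ast_{C^*(H)}C^*(G_2)$ is MF by Theorem \ref{LS}, applied to the canonical traces.

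Let $u\in C^*(G)$ be the central unitary given by $-1\in H$, and let $q=(1-u)/2$. Then $qC^*(H)\cong C(X)$, equivariantly for $\Lambda_1$ and $\Lambda_2$. Proposition \ref{obstruction}, with $e_i=p_i=q$, shows that every amenable trace on $C^*(G)$ vanishes on $q$. The canonical trace takes the value $1/2$ there, so it is not amenable. The direct summand $qC^*(G)$ has no amenable trace, so $C^*(G)$ is not QD.
\end{proof}

\section{Full Amalgamated Free Products with Amenable Traces}

Let $\tau$ be an amenable trace on a separable C*-algebra $\D$. We do not assume that it is faithful or injective. For a representation $\pi:\D\to\B(\Hs)$ and $\xi\in HS(\Hs)$, define a positive functional on $\D\otimes_{\min}\D^{op}$ by
\[
\omega_{\pi,\xi}(a\otimes b)=\Tr(\xi^*\pi(a)\xi\pi(b)).
\]
It is a vector functional on $HS(\Hs)=\Hs\otimes\overline{\Hs}$. In particular
\begin{equation}
\|\omega_{\pi,\xi}-\omega_{\pi,\xi'}\|\leq(\|\xi\|_2+\|\xi'\|_2)\,\|\xi-\xi'\|_2 . \tag{5.1}\label{vec}
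\end{equation}
We call $\omega_n=\omega_{\pi_n,\xi_n}$ the \emph{states} of a F{\o}lner sequence $(\pi_n,P_n)$ for $\tau$. They converge weak* to the state $\omega_\tau$ given by $\omega_\tau(a\otimes b)=\tau(ab)$.

The following lemma builds an extension of $\D$ whose approximations are forced to come from one prescribed F{\o}lner sequence.

\begin{lemma}
\label{force}Let $\omega_n$ be the states of a F{\o}lner sequence for $\tau$, and let $\delta>0$. There is a separable C*-algebra $\A\supseteq\D$ with an amenable trace $\tau_{\A}$ extending $\tau$ and having the following property. If $\omega_j'$ are the states of the restriction to $\D$ of any F{\o}lner sequence for $\tau_{\A}$, then
\[
\limsup_j\ \mathrm{dist}\big(\omega_j',\,\mathrm{conv}\{\omega_n:n\geq1\}\big)\leq\delta ,
\]
where the distance is taken in norm.
\end{lemma}

\begin{proof}
The group $\Gamma=SL_3(\mathbb{Z})$ has property (T). For each prime $\ell$ it acts $2$-transitively on the projective plane over $\mathbb{F}_\ell$, so it has an irreducible representation of dimension $\ell^2+\ell$. Taking a multiple of $(\pi_n,P_n)$ does not change $\omega_n$. We take a large multiple and then remove a small proportion of the rank. By (\ref{vec}), we can arrange in this way that $\Tr P_n=\ell_n^2+\ell_n$ for distinct primes $\ell_n$, while keeping a F{\o}lner sequence and changing each $\omega_n$ by at most $\delta$. It suffices to prove the assertion for the new sequence with $\delta=0$.

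Let $\pi_0$ be a faithful representation of $\D$ on $\Hs_0$, and represent $\D$ on $\bigoplus_{n\geq0}\Hs_n$. Let $\Gamma$ act on each $P_n\Hs_n$, $n\geq1$, by an irreducible representation $\rho_n$, and trivially on the orthogonal complement of these subspaces. Let $\A$ be the C*-algebra generated by $\D$ and the image of $\Gamma$. Let $\tau_{\A}$ be a cluster point of the states $\Tr(\,\cdot\,P_n)/\Tr P_n$. It is an amenable trace extending $\tau$.

For each finite-dimensional irreducible representation $\rho$ of $\Gamma$, there is a central projection $q_\rho\in C^*(\Gamma)$ which acts in every representation as the projection onto the $\rho$-isotypic subspace \cite[Section 17.2]{BO}. Its image in $\A$ is $P_n$ if $\rho=\rho_n$, is $q=1-\sum_nP_n$ if $\rho$ is trivial, and is $0$ otherwise. We have $\tau_{\A}(q)=0$. Also $P_n\A P_m=0$ for $n\neq m$, and $P_n\A P_n=\B(P_n\Hs_n)$ lies in the image of $C^*(\Gamma)$.

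Let $\pi$ and $\xi$ be the representation and the normalized projection of a term of a F{\o}lner sequence for $\tau_{\A}$. By property (T), $\xi$ is within $o(1)$ of a Hilbert--Schmidt operator $\zeta$ commuting with $\pi(\Gamma)$. By (\ref{l2}) we may assume that $\pi(q)\zeta=0$. Since $\zeta$ is compact, the closure of its range is a direct sum of finite-dimensional representations of $\Gamma$. Hence $\zeta=\sum_n\zeta_n$, where $\zeta_n=\pi(P_n)\zeta\pi(P_n)$ commutes with the matrix algebra $\pi(P_n\A P_n)$. For $a,b\in\D$ it follows that
\[
\omega_{\pi,\zeta}(a\otimes b)=\sum_n\Tr\big(\zeta_n^*\zeta_n\,\pi(P_naP_nbP_n)\big)=\sum_n\|\zeta_n\|_2^2\;\omega_n(a\otimes b).
\]
Since $\sum_n\|\zeta_n\|_2^2=1+o(1)$, the assertion follows from (\ref{vec}).
\end{proof}

Below, weak convergence refers to the weak topology of the Banach space $(\D\otimes_{\min}\D^{op})^*$.

\begin{lemma}
\label{weak}Suppose that the states of every F{\o}lner sequence for $\tau$ converge weakly to $\omega_\tau$. Then $\tau$ is discrete.
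\end{lemma}

\begin{proof}
We first show that $\tau$ is atomic. Each $\omega_n$ extends to a normal state on $\D^{**}\,\overline{\otimes}\,(\D^{**})^{op}$. By Kaplansky's density theorem, the functionals with such a normal extension form a norm closed subspace, which is therefore weakly closed. So $\omega_\tau$ has a normal extension $\omega$. By separate normality, $\omega(x\otimes y)=\tau(xy)$ for all $x,y$ in the direct summand $\N=\pi_\tau(\D)''$ of $\D^{**}$.

Suppose that $\N z$ is diffuse for a nonzero central projection $z$. Choose successively finer partitions $z=\sum_{j=1}^{2^m}e_{m,j}$ into projections of equal trace. The projections $f_m=\sum_je_{m,j}\otimes e_{m,j}$ decrease, and $(\tau\otimes\tau)(f_m)=2^{-m}\tau(z)^2$, so their infimum is $0$. But $\omega(f_m)=\tau(z)$ for all $m$, which contradicts normality. Hence $\tau$ has the form (\ref{atomic}).

Now suppose that some $\ker\sigma_i$, say $\mathcal{J}=\ker\sigma_1$, is not a direct summand of $\D$. Since $\D/\mathcal{J}$ is simple, $\mathcal{J}$ is an essential ideal. So $\D$ has a faithful representation $\rho$ of infinite multiplicity, on a separable space, whose restriction to $\mathcal{J}$ is nondegenerate. By Voiculescu's theorem \cite[Section 1.7]{BO}, there are isometries $V_n$ from $\mathbb{C}^{m_1}$ into the space of $\rho$ with
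\[
\|\rho(d)V_n-V_n\sigma_1(d)\|\to0\qquad(d\in\D).
\]
Choose multiplicities $r_{i,n}$, nonzero for only finitely many $i$, such that the normalized traces of $\bigoplus_i\sigma_i^{\oplus r_{i,n}}$ converge to $\tau$. Then
\[
\pi_n=\rho^{\oplus r_{1,n}}\oplus\bigoplus_{i\geq2}\sigma_i^{\oplus r_{i,n}},\qquad P_n=(V_nV_n^*)^{\oplus r_{1,n}}\oplus1
\]
is a F{\o}lner sequence for $\tau$. Let $s\in\D^{**}$ be the central cover of $\sigma_1$. The normal extension of each $\pi_n$ vanishes on $s$. So $\omega_n(s\otimes1)=0$ for all $n$, while $\omega_\tau(s\otimes1)=t_1>0$. This contradicts weak convergence.
\end{proof}

\begin{theorem}
\label{general}Let $\D$ be a separable unital C*-algebra with an amenable trace $\tau$. The following are equivalent.
\begin{enumerate}
\item $\tau$ is discrete.
\item Whenever separable C*-algebras $\A\supseteq\D\subseteq\B$ have amenable traces $\tau_{\A}$, $\tau_{\B}$ extending $\tau$, there is an amenable trace on $\A\ast_{\D}\B$ extending $\tau_{\A}$ and $\tau_{\B}$.
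\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{positive} shows that 1 implies 2.

Assume 2, and let $\omega_n$ be the states of a F{\o}lner sequence for $\tau$. We claim that they form a weakly Cauchy sequence. If not, some self-adjoint element of $(\D\otimes_{\min}\D^{op})^{**}$ has different limits along two subsequences. After finitely many terms are discarded, the convex hulls $Z_1$ and $Z_2$ of these subsequences are at norm distance at least $3\delta$ for some $\delta>0$.

Apply Lemma \ref{force} to the two subsequences to obtain $(\A,\tau_{\A})$ and $(\B,\tau_{\B})$. By 2, there is an amenable trace on $\A\ast_{\D}\B$ extending both. A F{\o}lner sequence for it restricts to F{\o}lner sequences for $\tau_{\A}$ and $\tau_{\B}$, and these have the same restriction to $\D$. The states of this restriction are asymptotically within $\delta$ of both $Z_1$ and $Z_2$. This is impossible, and the claim follows.

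The dual of a C*-algebra is weakly sequentially complete \cite[Section III.5]{Ta}. So $(\omega_n)$ converges weakly, and its limit must be its weak* limit $\omega_\tau$. By Lemma \ref{weak}, $\tau$ is discrete.
\end{proof}

\begin{remark}
\upshape The two theorems describe different classes. Let $\tau$ be the trace on $C[0,1]$ given by a purely atomic measure of full support. It is atomic but not discrete. So traces on nuclear algebras can always be amalgamated over $(C[0,1],\tau)$ to an amenable trace, while general amenable traces cannot.
\end{remark}

\end{document}
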